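\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
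\newcommand{\bw}{\mathbf{w}}
\newcommand{\bphi}{\mathbf{\Phi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{A short proof of exponential ergodicity for\\ randomly switched vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the piecewise deterministic Markov process that switches, at position dependent rates, between finitely many smooth vector fields preserving a compact set. Benaïm, Le Borgne, Malrieu and Zitt proved that a bracket condition at one accessible point forces exponential convergence in total variation to a unique, absolutely continuous invariant measure. Their weak condition gives this for the embedded chain, and their strong condition for the process itself. We give a short self-contained proof of both statements under the original hypotheses. Every initial point is steered to one common target by a deterministic control, and a single change of variables then yields Doeblin's condition on the whole state space. The continuous time result comes from the same estimate, applied to the embedded chain together with its clock.
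\end{abstract}

\section{Introduction}

Random switching between ordinary differential equations is one of the simplest ways to build a piecewise deterministic Markov process in the sense of Davis~\cite{Davis}. Such models appear in ecology, genetics and epidemiology (see the references in~\cite{HS}). They contain no diffusion, so any smoothing of their law must come from the randomness of the switching times.

For constant rates, Bakhtin and Hurth~\cite{BH} showed that a Hörmander type condition at an accessible point makes an invariant probability unique and absolutely continuous. Benaïm, Le Borgne, Malrieu and Zitt allowed the rates to depend on the position and obtained exponential convergence on a compact state space \cite[Theorems~4.5 and~4.6]{BLMZ}. These two theorems are the subject of this note. The theory is presented in the book~\cite{Book}, and has been extended to other geometric hypotheses~\cite{BHS}, to semi-Markov switching~\cite{HS} and to switching diffusions~\cite{Cheng}. The usual proof combines a local minorization near the accessible point with a separate estimate on the probability of getting there, and treats discrete and continuous time in parallel. We shall need only one probabilistic estimate.

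The setting is that of~\cite{BLMZ}. We are given a finite set $E$, smooth bounded vector fields $(F^i)_{i\in E}$ on $\dR^d$ with flows $(\Phi^i_t)_{t\in\dR}$, and a compact set $M\subset\dR^d$ such that $\Phi^i_t(M)\subset M$ for all $i\in E$ and $t\geq0$. The process $Z_t=(X_t,Y_t)$ takes its values in $M\times E$ and has generator
\begin{equation}\label{eq:gen}
Lg(x,i)=\langle F^i(x),\nabla_x g(x,i)\rangle+\sum_{j\neq i}\lambda(x,i,j)\bigl(g(x,j)-g(x,i)\bigr).
\end{equation}
The rates $\lambda(x,i,j)$ are nonnegative, continuous in $x$, and form an irreducible matrix at each $x\in M$. Individual rates may vanish.

Section~\ref{sec:construct} recalls how $Z$ is built and what Doeblin's condition implies. Section~\ref{sec:reach} is deterministic and introduces normal reachability. In Section~\ref{sec:erg} we state a global criterion for minorization and a local criterion for normal reachability, and deduce the main results, Theorems~\ref{thm:discrete} and~\ref{thm:continuous}. The two criteria are proved in Sections~\ref{sec:global} and~\ref{sec:local}. The outside tools are the inverse function theorem, the change of variables formula and Banach's fixed point theorem.

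\begin{rem}[What is simplified]
The argument of~\cite{BLMZ} can already be shortened by replacing its Section~7 with classical control theory, as in~\cite{BH}. The proof below also removes the rest of its technical apparatus, in three ways.
\begin{enumerate}[label={\bfseries(\roman*)}]
\item Paths are concatenated before any probability is computed. This makes unnecessary the tube lemma and the return estimates \cite[Section~3]{BLMZ}, the lemmas that propagate a minorization \cite[Section~6.4]{BLMZ}, and Harris recurrence.
\item Time is added as a coordinate of the \emph{Markov chain}, and the Markov property is used at a jump time. No submersion or density estimate at a fixed time \cite[Theorem~4.2 and Section~6.5]{BLMZ} is required.
\item The invariant measure is a total variation limit of absolutely continuous laws, so the law of pure types \cite[Section~2.3]{BLMZ} is not needed.
\end{enumerate}
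\end{rem}

\begin{rem}[Origin of the ingredients]
What we contribute is this arrangement of the proof; the individual devices are known. Normal reachability goes back to Sussmann~\cite{Sussmann}, and Section~\ref{sec:local} is Krener's argument~\cite{Krener}. Adding a time coordinate to the vector fields is standard in control theory \cite[Chapter~3]{Jurdjevic}, and is how~\cite{BH} obtains submersions at a fixed time. The construction of $Z$, the inversion with parameters, the jumps of zero duration and the use of loops to equalize times all appear in~\cite{BLMZ}. For other derivations of ergodicity from reachability, see~\cite{Shirikyan,BRZ}.
\end{rem}

\section{Construction and basic properties}\label{sec:construct}

\subsection{Construction}

Choose $\lambda>\max_{x,i}\sum_{j\neq i}\lambda(x,i,j)$, and let $Q(x)$ be the stochastic matrix with off-diagonal entries $Q(x,i,j)=\lambda(x,i,j)/\lambda$. Then
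\begin{equation}\label{eq:Q}
Q \text{ is continuous on } M,\text{ and each } Q(x) \text{ is irreducible with positive diagonal.}
\end{equation}
Let $U_1,U_2,\dots$ be independent exponential variables of parameter $\lambda$, independent of the initial state $\tZ_0$, and put $T_n=U_1+\dots+U_n$. The \emph{embedded chain} $\tZ_n=(\tX_n,\tY_n)$ moves to $\tX_{n+1}=\Phi^{\tY_n}_{U_{n+1}}(\tX_n)$ and then draws $\tY_{n+1}$ from $Q(\tX_{n+1},\tY_n,\cdot)$. The Markov process with generator~\eqref{eq:gen} is
\[
Z_t=\bigl(\Phi^{\tY_n}_{t-T_n}(\tX_n),\tY_n\bigr),\qquad T_n\leq t<T_{n+1}.
\]
By construction, given the past up to time $T_m$, the process $(Z_{T_m+t})_{t\geq0}$ is a copy of $Z$ started from $\tZ_m$.

\paragraph{Notation.} The kernel of $\tZ$ is $\tP$ and the semigroup of $Z$ is $(P_t)$. We write $\dP_z$ and $\dE_z$ when the initial state is $z$, and $|A|$ for the Lebesgue measure of a Borel set $A$. Absolute continuity on $M\times E$ refers to the product of Lebesgue and counting measures.

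\subsection{Doeblin's condition and invariant measures}

\begin{lem}[Doeblin]\label{lem:doeblin}
Let $(R_t)$ be a semigroup of Markov kernels on $M\times E$, indexed by $\dN$ or $\dR_+$. Assume that $R_{t_0}(z,\cdot)\geq\nu$ for all $z$, where $t_0>0$ and $\nu$ is a nonzero measure. Then $(R_t)$ has a unique invariant probability $\pi$, and there are $C>1$ and $\alpha>0$ such that $\TV{\mu R_t-\pi}\leq Ce^{-\alpha t}$ for all $t$ and all probabilities $\mu$.

If moreover $|M|>0$ and each $R_t$ preserves absolute continuity, then $\pi$ is absolutely continuous.
\end{lem}

\begin{proof}
Reducing $\nu$, we may write $R_{t_0}=\nu+\theta R'$ with $\theta\in(0,1)$ and $R'$ a Markov kernel. Thus $\mu\mapsto\mu R_{t_0}$ contracts total variation distances by the factor $\theta$, and has a unique fixed point $\pi$ among probabilities. Each $\pi R_t$ is also a fixed point, so $\pi R_t=\pi$ and $\TV{\mu R_t-\pi}\leq2\theta^{\lfloor t/t_0\rfloor}$. For the last claim, take $\mu$ absolutely continuous. If $B$ is a null set, then $\pi(B)=\lim_t\mu R_t(B)=0$.
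\end{proof}

The kernels $\tP$ and $P_t$ do preserve absolute continuity. Indeed, once the sequence $(U_k)$ is fixed, $X_t$ is the image of $X_0$ under one of finitely many diffeomorphisms. So $X_t$ can belong to a given null set only if $X_0$ belongs to a null set determined by $(U_k)$, and $X_0$ is independent of $(U_k)$. The same applies to $\tX_1$.

\section{Reachability and accessibility}\label{sec:reach}

\begin{defi}[Controls, accessible set]
A \emph{control} of length $m$ is a pair $(\bi,\bu)\in E^m\times\dR_+^m$, viewed as a list of \emph{steps} $(i_1,u_1),\dots,(i_m,u_m)$. Its \emph{duration} is $u_1+\dots+u_m$, and it \emph{leads} $x$ to
\[
\bphi^\bi_\bu(x)=\Phi^{i_m}_{u_m}\circ\dots\circ\Phi^{i_1}_{u_1}(x).
\]
The \emph{accessible set} $\Gamma$ consists of the points $p\in M$ such that every $x\in M$ can be led into every neighbourhood of $p$.
\end{defi}

\begin{defi}[Normal reachability]
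A control is \emph{normal at $x$} if there are $d$ indices $k$, all with $u_k>0$, for which the vectors $\partial_{u_k}\bphi^\bi_\bu(x)$ form a basis of $\dR^d$. We write $x\leadsto y$ if some control normal at $x$ leads $x$ to $y$.
\end{defi}

These notions do not involve the rates. Inserting steps of duration zero in a control affects neither its endpoint nor its normality. By concatenation,
\begin{equation}\label{eq:concat}
\text{if $x$ can be led to $x'$ and $x'\leadsto y$, then $x\leadsto y$.}
\end{equation}

\begin{lem}[Local inversion]\label{lem:inversion}
Let $(\bi,\bar\bu)$ be a control of length $m$ that is normal at $\bar x$ and leads $\bar x$ to $\bar y$, and let $\eps>0$. There are $c>0$ and open neighbourhoods $\cU$ of $\bar x$ and $\cV$ of $\bar y$ such that, for every $x\in\cU$:
\begin{enumerate}[label={\bfseries(\roman*)}]
\item\label{it:open} $x\leadsto y$ for every $y\in\cV$, by a control of length $m$;
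\item\label{it:measure} for every Borel set $A\subset\dR^d$,
\[
\bigl|\{\bu\in\dR_+^m:\ \|\bu-\bar\bu\|<\eps,\ \bphi^\bi_\bu(x)\in A\}\bigr|\geq c\,|A\cap\cV|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Split $\bu$ as $(\bv,\bw)$, where $\bv\in\dR^d$ collects the $d$ coordinates given by normality. The map $(x,\bw,\bv)\mapsto(x,\bw,\bphi^\bi_{(\bv,\bw)}(x))$ is defined and smooth for all real times, and its differential at $(\bar x,\bar\bw,\bar\bv)$ is invertible. It therefore has a smooth local inverse
\[
(x,\bw,y)\mapsto\bigl(x,\bw,g(x,\bw,y)\bigr)
\]
on an open neighbourhood $\cU\times\cW\times\cV$ of $(\bar x,\bar\bw,\bar y)$. After shrinking this neighbourhood, we may assume that on it $g$ has positive coordinates, $\|(g,\bw)-\bar\bu\|<\eps$ and $|\det\partial_yg|\geq c_0>0$.

The control with times $(g(x,\bar\bw,y),\bar\bw)$ gives~\ref{it:open}. For $\bw\in\cW\cap\dR_+^{m-d}$, the section at $\bw$ of the set in~\ref{it:measure} contains $g(x,\bw,A\cap\cV)$, whose measure is at least $c_0|A\cap\cV|$ by change of variables. Integrating in $\bw$ gives~\ref{it:measure} with $c=c_0|\cW\cap\dR_+^{m-d}|$ (or $c=c_0$ if $m=d$). This constant is positive even when some coordinates of $\bar\bw$ vanish.
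\end{proof}

\section{Minorization and ergodicity}\label{sec:erg}

\subsection{A global and a local criterion}

The following proposition is our only estimate on the law of the chain. It does not require $M$ to be compact: it holds for the chain built from any closed positively invariant set $M$, any $Q$ satisfying~\eqref{eq:Q} and any $\lambda>0$.

\begin{prop}[Global criterion]\label{prop:global}
Let $K\subset M$ be a nonempty compact set and $y$ a point such that $x\leadsto y$ for all $x\in K$. Fix $j\in E$. There are an integer $m\geq1$, a constant $c>0$ and a bounded open neighbourhood $\cV\subset M$ of $y$ such that, for every Borel set $A$,
\begin{equation}\label{eq:minor}
\forall z\in K\times E,\qquad \dP_z\bigl[\tZ_m\in A\times\{j\}\bigr]\geq c\,|A\cap\cV|.
\end{equation}
\end{prop}

Normal controls are supplied by Lie brackets. Starting from $\cF_0=\{F^i:i\in E\}$ and $\cG_0=\{F^i-F^j:i\neq j\}$, set
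\[
\cF_{n+1}=\cF_n\cup\{[F^i,V]:i\in E,\,V\in\cF_n\},\qquad
\cG_{n+1}=\cG_n\cup\{[F^i,V]:i\in E,\,V\in\cG_n\}.
\]

\begin{defi}[Bracket conditions]
A point $p$ satisfies the \emph{weak bracket condition} if the vectors $V(p)$, $V\in\bigcup_n\cF_n$, span $\dR^d$. It satisfies the \emph{strong bracket condition} if the vectors $V(p)$, $V\in\bigcup_n\cG_n$, do.
\end{defi}

\begin{prop}[Local criterion]\label{prop:local}
If $p$ satisfies the weak bracket condition, then $p\leadsto y$ for some $y$.
\end{prop}

The two propositions are proved in Sections~\ref{sec:global} and~\ref{sec:local}.

\subsection{Ergodicity}

\subsubsection{The embedded chain}

\begin{thm}[Exponential ergodicity, discrete time]\label{thm:discrete}
Assume that some $p\in\Gamma$ satisfies the weak bracket condition. Then $\tZ$ has exactly one invariant probability $\tilde\pi$, and $\tilde\pi$ is absolutely continuous. There are $C>1$ and $\rho\in(0,1)$ such that, whatever the initial law,
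\[
\forall n\in\dN,\qquad \TV{\dP[\tZ_n\in\cdot\,]-\tilde\pi}\leq C\rho^n.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:local} and Lemma~\ref{lem:inversion}\,\ref{it:open}, there are a point $y$ and a neighbourhood $\cU$ of $p$ such that $x'\leadsto y$ for all $x'\in\cU$. Every $x\in M$ can be led into $\cU$, so $x\leadsto y$ by~\eqref{eq:concat}. Proposition~\ref{prop:global} with $K=M$ now gives Doeblin's condition for $\tP^m$, and shows that $|M|>0$. Lemma~\ref{lem:doeblin} concludes.
\end{proof}

The next consequence is not used afterwards.

\begin{cor}[Uniqueness in continuous time]
Under the same assumption, $Z$ has exactly one invariant probability, and it is absolutely continuous.
\end{cor}

\begin{proof}
Let $G=\int_0^\infty e^{-t}P_t\,dt$. Take $m,c,\cV$ from Proposition~\ref{prop:global}, applied as above but to the chain with the same $Q$ and with parameter $\lambda+1$. Up to a constant, the weight $e^{-T_m}$ changes the parameter of $U_1,\dots,U_m$ from $\lambda$ to $\lambda+1$. Hence
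\[
G(z,\cdot)\geq\dE_z\bigl[e^{-T_m}G(\tZ_m,\cdot)\bigr]\geq c\Bigl(\frac{\lambda}{\lambda+1}\Bigr)^m\int_\cV G\bigl((x,j),\cdot\bigr)\,dx .
\]
By Lemma~\ref{lem:doeblin}, $G$ has a unique invariant probability $\pi$, which is absolutely continuous. Since $P_t$ commutes with $G$, we get $\pi P_t=\pi$. Conversely, a probability invariant under $(P_t)$ is invariant under $G$.
\end{proof}

\subsubsection{The continuous time process}

\begin{thm}[Exponential ergodicity, continuous time]\label{thm:continuous}
Assume that some $p\in\Gamma$ satisfies the strong bracket condition. Then $Z$ has exactly one invariant probability $\pi$, and $\pi$ is absolutely continuous. There are $C>1$ and $\alpha>0$ such that, whatever the initial law,
\[
\forall t\geq0,\qquad \TV{\dP[Z_t\in\cdot\,]-\pi}\leq Ce^{-\alpha t}.
\]
\end{thm}

\begin{proof}
\emph{Adding a clock.} Consider the fields $\hat F^i(x,t)=(F^i(x),1)$ on $\dR^{d+1}$, with the positively invariant set $M\times\dR_+$ and the matrices $\hat Q(x,t)=Q(x)$. A control now adds its duration to the last coordinate, and the embedded chain started at clock value $0$ is $((\tX_n,T_n),\tY_n)$. We have
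\[
\hat F^i-\hat F^j=(F^i-F^j,0),\qquad [\hat F^i,(V,0)]=([F^i,V],0)
\]
for every vector field $V$ on $\dR^d$. So the $\hat F^i$ and their brackets span at $(p,0)$ a space containing $\dR^d\times\{0\}$ and $(F^i(p),1)$. In other words, the new system satisfies the weak bracket condition at $(p,0)$.

\emph{A common target.} By Proposition~\ref{prop:local}, $(p,0)\leadsto(y,s)$ for some $y\in M$ and $s\geq0$. For $x\in M$, put
\[
I(x)=\{t\geq0:\ (x,0)\leadsto(y,t)\}.
\]
Lemma~\ref{lem:inversion}\,\ref{it:open} gives $\eps>0$ and an open neighbourhood $\cU$ of $p$ such that $I(x')\supset[s,s+\eps]$ for all $x'\in\cU\cap M$. Each $x\in M$ is led into $\cU$ by a control of some duration $\tau(x)$. The same control works for nearby points, so by compactness we can arrange that $\tau\leq\tau_*$ on $M$ for a constant $\tau_*$. The new system is invariant under shifts of the clock, so~\eqref{eq:concat} gives
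\[
I(x)\supset\tau(x)+[s,s+\eps]\qquad\text{and}\qquad I(x)\supset I(x)+I(y).
\]
Using the second inclusion $n$ times, and the first one at $x$ and at $y$, we obtain
\[
I(x)\supset\tau(x)+a_n+[0,(n+1)\eps],\qquad a_n=n\tau(y)+(n+1)s.
\]
If $(n+1)\eps\geq\tau_*$, all these intervals contain $t_*=\tau_*+a_n$. Thus $(x,0)\leadsto(y,t_*)$ for every $x\in M$.

\emph{Doeblin's condition.} Apply Proposition~\ref{prop:global} to the new system, with $K=M\times\{0\}$. It gives $m$, $c$ and a nonempty bounded open set $\cV\subset M\times\dR_+$ such that
\[
\forall z\in M\times E,\qquad \dP_z\bigl[(\tX_m,T_m)\in A,\ \tY_m=j\bigr]\geq c\,|A\cap\cV|.
\]
In particular $|M|>0$. Choose $t_0$ with $\cV\subset M\times[0,t_0]$. Restarting the process at time $T_m$,
\[
P_{t_0}(z,\cdot)\geq\dE_z\bigl[\ind_{\{T_m\leq t_0\}}P_{t_0-T_m}(\tZ_m,\cdot)\bigr]
\geq c\int_\cV P_{t_0-t}\bigl((x,j),\cdot\bigr)\,dx\,dt .
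\]
The right-hand side is a measure of mass $c|\cV|>0$ that does not depend on $z$. Lemma~\ref{lem:doeblin} concludes.
\end{proof}

\section{Minorization: proof of the global criterion}\label{sec:global}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
For a control $(\bi,\bu)$ of length $n\geq1$ and a point $x\in M$, let $x_k$ be the position after $k$ steps. With the convention $i_{n+1}=j$, set
\[
h(x,\bi,\bu)=\prod_{k=1}^n\lambda e^{-\lambda u_k}Q(x_k,i_k,i_{k+1}).
\]
This is a continuous function of $(x,\bu)\in M\times\dR_+^n$. Keeping only the event $(\tY_0,\dots,\tY_n)=(i_1,\dots,i_n,j)$, we get
\begin{equation}\label{eq:word}
\dP_{(x,i_1)}\bigl[\tZ_n\in A\times\{j\}\bigr]\geq\int_{\dR_+^n}\ind_A\bigl(\bphi^\bi_\bu(x)\bigr)\,h(x,\bi,\bu)\,d\bu .
\end{equation}

By Lemma~\ref{lem:inversion}\,\ref{it:open} and the compactness of $K$, there is an $\ell$ such that each point of $K$ is led to $y$ by a normal control of length at most $\ell$. Let $N$ be the cardinality of $E$ and put $m=(\ell+1)N$. By~\eqref{eq:Q}, all entries of $Q(x)^N$ are positive, for every $x\in M$.

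Fix $(\bar x,i)\in K\times E$. Take such a control from $\bar x$, and put steps $(i,0)$ in front of it until its length is $\ell+1$. For each $k\leq\ell+1$, choose $b_1,\dots,b_{N-1}\in E$ with
\[
Q(x_k,i_k,b_1)\,Q(x_k,b_1,b_2)\cdots Q(x_k,b_{N-1},i_{k+1})>0,
\]
and insert the steps $(b_1,0),\dots,(b_{N-1},0)$ after the $k$th step. The resulting control $(\bi,\bar\bu)$ has length $m$ and first index $i$. It is still normal at $\bar x$ and leads $\bar x$ to $y$, and now $h(\bar x,\bi,\bar\bu)>0$.

By continuity, there is $\eps>0$ such that $h(x,\bi,\bu)$ is bounded away from zero for $x\in M$ and $\bu\in\dR_+^m$ within distance $\eps$ of $\bar x$ and $\bar\bu$. So~\eqref{eq:word} and Lemma~\ref{lem:inversion}\,\ref{it:measure} give the inequality in~\eqref{eq:minor} for all $z$ in a neighbourhood of $(\bar x,i)$ in $M\times E$, with some $c$ and $\cV$. We may take $\cV$ bounded, and $\cV\subset M$ by Lemma~\ref{lem:inversion}\,\ref{it:open} and the positive invariance of $M$.

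Finitely many of these neighbourhoods cover $K\times E$. Take the smallest of the constants $c$ and the intersection of the sets $\cV$, each of which contains $y$.
\end{proof}

\section{Brackets: proof of the local criterion}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local} (after Krener)]
The points satisfying the weak bracket condition form an open set $\cO\subset\dR^d$. For $\bi\in E^k$, let $\phi(\bu)=\bphi^\bi_\bu(p)$, and let $\Omega_\bi$ be the open set of those $\bu\in(0,\infty)^k$ for which $\phi(\bu)\in\cO$ and $D\phi(\bu)$ is injective. This set is a single point if $k=0$, and is empty if $k>d$. Choose $\bi$ with $\Omega_\bi\neq\emptyset$ and $k$ as large as possible. It suffices to show that $k=d$, for then $(\bi,\bu)$ is normal at $p$ for any $\bu\in\Omega_\bi$.

For $\bu\in\Omega_\bi$ and $i\in E$, the vector $F^i(\phi(\bu))$ lies in the range of $D\phi(\bu)$. Otherwise $(\bu,t)\mapsto\Phi^i_t(\phi(\bu))$ would have an injective differential at $(\bu,0)$, so that $(\bu,t)\in\Omega_{(\bi,i)}$ for small $t>0$, contradicting maximality. Since $D\phi$ is injective, it follows that $F^i\circ\phi=D\phi\,W^i$ for a smooth vector field $W^i$ on $\Omega_\bi$.

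By the chain rule and the symmetry of $D^2\phi$, the relations $V\circ\phi=D\phi\,W$ and $V'\circ\phi=D\phi\,W'$ imply $[V,V']\circ\phi=D\phi\,[W,W']$. (For $k=0$, this says that the bracket of two fields vanishing at $p$ vanishes at $p$.) Hence $V(\phi(\bu))$ lies in the range of $D\phi(\bu)$ for every $V\in\bigcup_n\cF_n$. These vectors span $\dR^d$ because $\phi(\bu)\in\cO$, and so $k=d$.
\end{proof}

\end{document}
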